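\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\real}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Universality of Formal Manifolds and Their Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every simply connected finite complex admits a map to a closed formal manifold which is injective on all rational homotopy groups. The manifold can be chosen to have the hard Lefschetz property and cohomology generated in degree two. Consequently, every such complex is rationally the total space of a fibration with formal base and formal fiber. The proof rests on a converse to Zhou's theorem on circle bundles over formal manifolds: we show that the rational retracts of simply connected $T^r$-bundles over closed formal manifolds are exactly the spaces having a weight decomposition with weights between $n$ and $n+\min(r,n-2)$ on $H^n$. We also give a negative answer to a question of Zhou. For every $l\geq 3$, we construct an $S^3$-bundle over a circle bundle over a formal manifold such that $m_l\neq0$ in every $A_\infty$-minimal model of the total space.
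\end{abstract}

\tableofcontents

\section{Introduction}

A space is formal when its cohomology ring, with zero differential, is a model for its rational homotopy type. Compact K\"ahler manifolds are formal \cite{dgms}, and together with the hard Lefschetz property this is the best known restriction on their topology. Formality passes to retracts, and to targets of maps of non-zero degree \cite{msz}. It does not pass to total spaces of fiber bundles. In this paper we ask how much of rational homotopy theory can be reached by fibrations over formal manifolds.

The known results say that bundles with simple fibers stay close to being formal. Amann and Kapovitch \cite{ak} showed that formality is preserved when the fiber is positively elliptic and satisfies Halperin's conjecture. Zhou \cite{zhou} showed that an odd-dimensional sphere bundle over a formal manifold has an $A_\infty$-minimal model in which only $m_2$ and $m_3$ are non-zero. He later proved \cite{zhou2} that its formality is decided by the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{cn}. Yang and Liu \cite{yl} extended this criterion to towers of two sphere bundles whose Euler classes both come from the base. Our first theorem shows that for general fibers there is no restriction at all.

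\begin{thm}\label{embed-intro}
Let $X$ be a simply connected finite CW complex. There are a closed simply connected formal manifold $B$ and a map $f:X\to B$ such that
$$f_*:\pi_n(X)\otimes\Q\longrightarrow\pi_n(B)\otimes\Q$$
is injective for every $n$. Moreover, $H^*(B;\Q)$ can be taken to be generated in degree $2$ and to have the hard Lefschetz property.
\end{thm}

Here the hard Lefschetz property means that $\dim B=2q$ and that for some $y\in H^2(B;\Q)$ all the maps $y^{q-k}:H^k\to H^{2q-k}$, $k\leq q$, are isomorphisms. Note that $X$ usually has infinitely many non-zero rational homotopy groups, and a single closed manifold receives all of them.

\begin{cor}\label{fibration-intro}
Every simply connected finite CW complex is rationally equivalent to the total space of a fibration with formal base and formal fiber. The base can be taken to be the rationalization of a manifold $B$ as above, and the fiber to be a product of Eilenberg--MacLane spaces.
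\end{cor}

The closest earlier results that we know concern invariants of spaces rather than maps. Anick and Gulliksen \cite{ag} related the Poincar\'e series of $\Omega X$ rationally to that of a commutative ring. Blumer \cite{blumer} embedded every finitely presented graded Lie algebra in a quadratic one.

The map in Theorem \ref{embed-intro} has no rational retraction unless $X$ is formal. Retractions become possible for many more spaces once $B$ is replaced by a torus bundle over it, and our second theorem says exactly for which. A weight decomposition of a differential graded algebra is an additional $\Z$-grading which is multiplicative and preserved by the differential.

\begin{thm}\label{torus-intro}
Let $X$ be a simply connected finite CW complex and let $r\geq0$. The following are equivalent.
\begin{enumerate}[(1)]
\item There is a principal $T^r$-bundle $E\to B$ of closed simply connected manifolds, with $B$ formal, such that $X_\Q$ is a homotopy retract of $E_\Q$.
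\item $X$ has a rational model with a weight decomposition such that, for all $n\geq2$, the weights $w$ occurring in $H^n(X;\Q)$ satisfy
$$n\leq w\leq n+\min(r,\,n-2).$$
\end{enumerate}
If these hold, then $X$ has an $A_\infty$-minimal model with $m_p=0$ for all $p>r+2$.
\end{thm}

For $r=1$ the last sentence is Zhou's bound, and the theorem identifies all that a circle bundle over a formal manifold imposes on its retracts. Condition (2) is of the type that Morgan \cite{morgan} found for smooth complex varieties, where $n\leq w\leq 2n$. For large $r$ it holds, for example, for every coformal finite complex. It does not hold for all $X$, because some finite complexes have no positive weights \cite{mt,bmss}. Body and Douglas \cite{bd} proved that having positive weights passes to retracts; for (1)$\Rightarrow$(2) we need a refinement which keeps the weights integral and in a prescribed interval.

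The main construction is the one behind (2)$\Rightarrow$(1). It lowers $r$ by one at the cost of one circle bundle. It is a relative version of the model of Vigu\'e-Poirrier and Burghelea \cite{vb} for the Borel construction of a free loop space, and it works because of a Poincar\'e lemma of the kind familiar from cyclic homology \cite{goodwillie}. For Theorem \ref{embed-intro} we first map $X$, injectively on rational homotopy groups, to a coformal space, and then apply this construction.

Zhou left two questions on the vanishing of the $m_p$. The first was settled by Fiorenza and L\^e \cite{fl}. The second \cite[Section 4.1]{zhou} concerns a differential graded algebra $A$ having a minimal model with $m_p=0$ for $p\geq k$. He asked whether an extension $A[\theta]$ by one odd generator has a minimal model with $m_p=0$ for $p\geq k+1$. His theorem is the case $k=3$, and torus bundles follow the predicted pattern. Nevertheless the answer is negative for every $k\geq4$, and no other bound can take the place of $k+1$.

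\begin{thm}\label{tower-intro}
For every $l\geq3$ there are closed simply connected manifolds and principal bundles
$$S^1\to E_1\to B,\qquad S^3\to E_2\to E_1,$$
with $B$ formal, such that $m_l\neq0$ in every $A_\infty$-minimal model of $E_2$ over $\Q$ or $\mathbb{R}$. The manifold $E_1$ has a minimal model with $m_p=0$ for $p\geq4$.
\end{thm}

Section 2 fixes the algebraic setting and explains how to pass from graded rings to closed formal manifolds. Section 3 contains the main construction and the proof of Theorem \ref{torus-intro}. Theorem \ref{embed-intro} and its corollary are proved in Section 4, and Theorem \ref{tower-intro} in Section 5.

\section{Preliminaries}

We work over $\Q$. A DGA is a non-negatively graded commutative differential graded algebra. We refer to \cite{fht} for Sullivan and Lie models and to \cite{keller} for $A_\infty$-algebras. If $H^*(A)$ is simply connected and of finite type, $\real{A}$ denotes the rational space with model $A$.

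For a cocycle $\omega\in A$ of even degree, $A[\theta]$ denotes $A\otimes\Lambda(\theta)$ with $d\theta=\omega$, and similarly for $A[\theta_1,\ldots,\theta_r]$. These are the models of odd sphere bundles and of principal torus bundles with the given Euler classes.

\subsection{Admissible algebras}

If an element has degree $n$ and weight $w$, we call $j=w-n$ its \textbf{level} and $(n,j)$ its bidegree. We write $A=\bigoplus A^n_j$ and $H_j=\bigoplus_nH^n_j$. The differential has bidegree $(1,-1)$. Morphisms between bigraded DGAs are assumed to preserve bidegrees.

\begin{defn}
A bigraded DGA is \textbf{admissible} if it has the form $(\Lambda V,d)$, where each $V^n$ is finite-dimensional and $V^n_j=0$ unless $0\leq j\leq n-2$.
\end{defn}

An admissible DGA is a Sullivan algebra, since $dV_j\subset\Lambda V_{<j}$, and it has no elements of degree $1$. We will often use the following observation:
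\begin{equation}\label{gap}
\text{generators have } n-j\geq2,\quad\text{and products of two or more generators have } n-j\geq4 .
\end{equation}

\begin{lem}\label{model}
Let $A$ be a bigraded DGA whose cohomology has finite type, with $H^0(A)=\Q$. Suppose that for $n>0$ we have $H^n_j(A)=0$ unless $0\leq j\leq n-2$. Then $A$ has a bigraded minimal Sullivan model which is admissible.
\end{lem}

\begin{proof}
Construct the minimal model degree by degree, making all choices bihomogeneously. A new generator of bidegree $(n,j)$ either represents a class of $H^n_j(A)$, or kills a decomposable class of bidegree $(n+1,j-1)$. In the second case $j\geq1$, and $(n+1)-(j-1)\geq4$ by (\ref{gap}). In both cases $0\leq j\leq n-2$.
\end{proof}

The next lemma is the usual process of killing cycles, as in \cite{hs}.

\begin{lem}\label{kill}
Let $M$ be admissible and $k\geq1$. Suppose that $M$ has no non-zero cocycle of bidegree $(n,j)$ with $j\geq k$ and $n-j\leq3$. Then there is an admissible DGA $M'$, obtained from $M$ by adjoining generators of level $>k$, with the following properties.
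\begin{enumerate}[i)]
\item $H_j(M')=0$ for $j\geq k$.
\item If $\pi:M\to A$ induces zero on $H_k$, and $H_j(A)=0$ for $j>k$, then $\pi$ extends to $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin a space $Z$ of generators of level $k+1$ such that $d$ induces an isomorphism $Z\to H_k(M)$. A non-zero class of bidegree $(n,k)$ has $n-k\geq4$, so its generator, of bidegree $(n-1,k+1)$, is allowed. The algebra $M\otimes\Lambda Z$ has $H_k=0$, and its cohomology in lower levels is that of $M$.

This algebra satisfies the hypothesis with $k+1$ in place of $k$. Indeed, by (\ref{gap}) a cocycle with $j\geq k+1$ and $n-j\leq3$ has the form $z+v$ with $z\in Z$ and $v\in M$. Then $dz$ is exact in $M$, so $z=0$, and hence $v=0$. We can therefore repeat the step for all levels. Generators of level $j$ have degree at least $j+2$, so the union $M'$ has finite type. This proves i).

For ii), extend $\pi$ one level at a time. For a new generator $z$, the cocycle $\pi(dz)$ is exact: by the first assumption if $z$ has level $k+1$, and by the second if its level is higher.
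\end{proof}

\subsection{From graded rings to formal manifolds}

We use the realization theorem of Sullivan and Barge \cite[Theorem 13.2]{sullivan}, \cite{barge} in the following form. Let $H$ be a Poincar\'e duality algebra with $H^0=\Q$ and $H^1=0$, whose formal dimension is at least $5$ and not divisible by $4$. Then $(H,0)$ is a model of a closed simply connected smooth manifold.

\begin{lem}\label{close}
Let $R$ be a graded commutative algebra of finite type with $R^0=\Q$ and $R^1=0$, and let $N\geq2$. There are a closed simply connected formal manifold $B$ and algebra maps
$$R\longrightarrow H^*(B)\longrightarrow R/R^{>N}$$
whose composite is the projection. We can arrange either of the following.
\begin{enumerate}[i)]
\item The first map is an isomorphism in degrees $\leq N$.
\item If $R$ is generated in degree $2$, then $H^*(B)$ is generated in degree $2$ and has the hard Lefschetz property.
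\end{enumerate}
In both cases, every map from a CW complex of dimension $\leq N$ to $\real{R}$ lifts up to homotopy through the induced map $B_\Q\to\real{R}$.
\end{lem}

\begin{proof}
Put $\bar R=R/R^{>N}$. The map $\real{\bar R}\to\real{R}$ is $N$-connected and factors through $B_\Q$, so the last statement follows from the first.

For i), choose an odd $m>2N+1$. Realize the square-zero extension of $\bar R$ by its dual module, with $(\bar R^k)^\vee$ placed in degree $m-k$.

For ii), choose an odd $q>N$. Let $P=R[y_1,\ldots,y_m]$ with $|y_i|=2$. We claim that if $m$ is large, then for each $k$ with $2k\leq q$ there is a functional $\psi$ on $P^{4k}$ such that the form $\psi(ab)$ on $P^{2k}$ is non-degenerate.

Let $Y_i$ be the space of homogeneous polynomials of degree $i$ in the $y$'s. Let $\{a_\alpha\}$ be a homogeneous basis of $R^2\oplus\cdots\oplus R^{2k}$, with $|a_\alpha|=2i_\alpha$. Then
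$$P^{2k}=Y_k\oplus K,\qquad K=\bigoplus_\alpha a_\alpha Y_{k-i_\alpha},$$
and $\dim K\leq\dim Y_k$ for large $m$. Choose disjoint sets $Z_\alpha\subset\Q^m$ of $\dim Y_{k-i_\alpha}$ points in general position. Then each evaluation map $Y_{k-i_\alpha}\to\Q^{Z_\alpha}$ is bijective, and $Y_k\to\bigoplus_\alpha\Q^{Z_\alpha}$ is surjective. Define $\psi_1$ on $P^{4k}$ by
$$\psi_1(a_\alpha u)=\sum_{z\in Z_\alpha}u(z)\qquad(u\in Y_{2k-i_\alpha}),$$
and by zero on $Y_{2k}$ and on the multiples of $R^{>2k}$. The resulting map $\beta:K\to Y_k^\vee$ is injective. Let $\psi_0$ vanish on the multiples of $R^{>0}$ and be a sum of sufficiently many evaluations on $Y_{2k}$, so that it gives a positive definite form $Q$ on $Y_k$. The form given by $\psi=\psi_1+\varepsilon\psi_0$ has block matrix
$$\begin{pmatrix}\varepsilon Q&\beta\\ \beta^T&\gamma\end{pmatrix},$$
with $\gamma$ independent of $\varepsilon$. For small $\varepsilon>0$ the Schur complement $\gamma-\varepsilon^{-1}\beta^TQ^{-1}\beta$ is negative definite. This proves the claim.

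For a functional $\Phi$ on $P^{2q}$, consider the condition that the form $\Phi(y_1^{q-2k}ab)$ on $P^{2k}$ be non-degenerate. It is Zariski open. It is non-empty by the claim, because multiplication by $y_1$ is injective. So some rational $\Phi$ satisfies it for all $k$ with $2k\leq q$. Extend $\Phi$ by zero to the other degrees and let
$$H=P/\{a:\Phi(aP)=0\}.$$
This is a Poincar\'e duality algebra of dimension $2q$, generated in degree $2$. It agrees with $P$ in degrees $\leq q$, so $P\to\bar R$ factors through it. By construction $y_1^{q-2k}:H^{2k}\to H^{2q-2k}$ is an isomorphism. Since $q$ is odd, $H$ is realized by a manifold.
\end{proof}

\section{Retracts of torus bundles over formal manifolds}

\subsection{Trading one level for one circle}

\begin{prop}\label{step}
Let $A=(\Lambda V,d)$ be admissible, with $H_j(A)=0$ for $j>r$, where $r\geq1$. There are an admissible DGA $A'$ with $H_j(A')=0$ for $j>r-1$, a generator $\omega\in A'$ of bidegree $(2,0)$, and morphisms
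$$A\xrightarrow{\ \sigma\ }A'[\theta]\xrightarrow{\ \pi\ }A,\qquad d\theta=\omega,\qquad \pi\sigma=\id .$$
The level zero generators of $A'$ include $V_0\oplus\Q\omega$, and both morphisms are the identity on $V_0$. If all generators of $A$ of level $\leq r$ have $n-j=2$, then so do all generators of $A'$ of level $\leq r-1$.
\end{prop}

\begin{proof}
\textit{1) The algebra $C$.}
Let $V_+=\bigoplus_{j\geq1}V_j$. Let $\bar V$ be a copy of $V_+$ in which $\bar v$ has bidegree $(n-1,j-1)$ when $v$ has bidegree $(n,j)$. Let $S$ be the derivation of $\Lambda(V\oplus\bar V)$ of bidegree $(-1,-1)$ given by
$$Sv=\bar v\quad(v\in V_+),\qquad S(V_0)=S(\bar V)=0 .$$
Extend $d$ by $d\bar v=-Sdv$. Since $dV_0=0$, the identities $S^2=0$, $dS+Sd=0$ and $d^2=0$ hold on generators, and hence everywhere. Put
$$C=\Q[\omega]\otimes\Lambda(V\oplus\bar V),\qquad D=d+\omega S .$$
Then $(C,D)$ is admissible.

Let $\pi:C[\theta]\to A$ be the morphism which is the identity on $V$ and kills $\omega$, $\theta$ and $\bar V$. Define
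$$\sigma:A\to C[\theta],\qquad\sigma(a)=a-\theta Sa .$$
This map is multiplicative because $\theta S$ is an even derivation and $\theta^2=0$. It is a chain map because
$$D(a-\theta Sa)=da+\omega Sa-\omega Sa+\theta\,dSa=da-\theta Sda .$$
Clearly $\pi\sigma=\id$.

\medskip\noindent\textit{2) The map $\pi:C\to A$ is zero on $H_j$ for all $j>0$.}
Grade $C$ by the number of factors from $\bar V$ minus the power of $\omega$. This grading is preserved by $D$, and $\pi$ vanishes on all its components except the component $C^{(0)}$ of grade zero. As an algebra, $C^{(0)}$ is free on $V$ and the elements $\omega\bar v$. For $v\in V_+$ we have $Dv=\omega\bar v+dv$ with $dv\in\Lambda V$. So we may use the $Dv$ as generators in place of the $\omega\bar v$, which gives
$$C^{(0)}=(\Lambda V_0,0)\otimes\Lambda(V_+\oplus DV_+).$$
The second factor is contractible. Hence $H(C^{(0)})=\Lambda V_0$ lies in level zero.

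\medskip\noindent\textit{3) $C$ has no non-zero cocycle with $j\geq r$ and $n-j\leq3$.}
By (\ref{gap}), such a cocycle has the form $v+\bar u$, where $v\in V_j$ and $u\in V_{j+1}$. We have
$$0=D(v+\bar u)=dv+\omega\bar v-Sdu .$$
The coefficient of $\omega$ gives $v=0$, so $Sdu=0$.

Let $\iota$ be the derivation with $\iota V=0$ and $\iota\bar x=ix$ for $x\in V_i$. On $\Lambda V$ the operator $\iota S=\iota S+S\iota$ multiplies each element by its level. As $du$ has level $j>0$, it follows that $du=0$. Since $u$ has level $j+1>r$, it is exact in $A$. A primitive of $u$ has positive level, and its degree minus its level is at most $1$. By (\ref{gap}) the primitive is zero, so $u=0$.

\medskip\noindent\textit{4) The algebra $A'$.}
By 3), Lemma \ref{kill} applies to $M=C$ and $k=r$. Let $A'$ be the resulting algebra. By 2), the morphism $\pi$ extends to $A'$, and then to $A'[\theta]$ by $\pi(\theta)=0$. The generators of $A'$ of level $\leq r-1$ are $\omega$, those of $V_{\leq r-1}$, and the $\bar v$ with $v$ of level $\leq r$. The last assertion follows, since $v$ and $\bar v$ have the same value of $n-j$.
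\end{proof}

\begin{ex}
Let $A=\Lambda(a,b,y)$ with $|a|=|b|=3$ and $dy=ab$. Give $a,b$ level $0$ and $y$ level $1$. In $C$ we have $Dy=ab+\omega\bar y$, which is not a zero divisor. So $A'=C$ is quasi-isomorphic to the ring $\Lambda(a,b)\otimes\Q[\omega,\bar y]/(ab+\omega\bar y)$. The Massey products of $A$ have disappeared, and they come back in the circle bundle with Euler class $\omega$.
\end{ex}

\begin{thm}\label{koszul}
Let $A$ be admissible, with $H_j(A)=0$ for $j>r$. There are a graded commutative algebra $R$ of finite type with $R^0=\Q$ and $R^1=0$, and linearly independent $\omega_1,\ldots,\omega_r\in R^2$, such that $\real{A}$ is a homotopy retract of $\real{R[\theta_1,\ldots,\theta_r]}$, where $dR=0$ and $d\theta_i=\omega_i$. If all generators of $A$ of level $\leq r$ have $n-j=2$, then $R$ is generated in degree $2$.
\end{thm}

\begin{proof}
Put $A^{(r)}=A$. Repeated use of Proposition \ref{step} gives algebras $A^{(r-1)},\ldots,A^{(0)}$, with $H_j(A^{(k)})=0$ for $j>k$, such that $A^{(k)}$ is a retract of $A^{(k-1)}[\theta_k]$, where $d\theta_k=\omega_k$. The two morphisms at this stage fix $\omega_{k+1},\ldots,\omega_r$. So $A^{(k)}[\theta_{k+1},\ldots,\theta_r]$ is a retract of $A^{(k-1)}[\theta_k,\ldots,\theta_r]$. Therefore $A$ is a retract of $A^{(0)}[\theta_1,\ldots,\theta_r]$.

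The cohomology of $A^{(0)}$ lies in level zero. Hence the projection $A^{(0)}\to R:=H_0(A^{(0)})$, which kills the positive levels and the boundaries, is a quasi-isomorphism. It remains one after adjoining the $\theta_i$. The $\omega_i$ are independent in $R$ because $A^{(0)}$ has no elements of degree $1$. Finally, $R$ is generated by the level zero generators of $A^{(0)}$. Under the last hypothesis these have degree $2$.
\end{proof}

\subsection{Weights on a retract}

Composing the weight automorphisms of a space with an inclusion and a retraction gives a family of self-maps of the retract, which in general is not a group. The next lemma replaces such a family by a one-parameter group.

\begin{lem}\label{cochar}
Let $G$ be a linear algebraic group over $\Q$. Let $\varphi\in G(\Q(t))$ be regular at $t=1$ with $\varphi(1)=1$. There is a homomorphism $\mu:\mathbb{G}_m\to G$, defined over $\Q$, with the following property. If $W$ is a finite-dimensional representation of $G$ on which the matrix entries of $\varphi$ lie in the span of $t^a,t^{a+1},\ldots,t^b$, then the weights of $\mu$ on $W$ lie in $[a,b]$.
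\end{lem}

\begin{proof}
Since $\varphi(1)=1$, we may assume that $G$ is connected. Write $G=U\rtimes G'$ over $\Q$, with $U$ unipotent and $G'$ reductive \cite{mostow}. The hypothesis on $W$ passes to its composition factors. The group $U$ acts trivially on these, and their direct sum is isomorphic to $W$ as a representation of $G'$. Replacing $\varphi$ by its image in $G'$, we may assume that $G$ is reductive.

For a representation $W$, let $\cE(W)$ be the vector bundle on $\mathbb{P}^1_\Q$ which equals $W\otimes\cO$ away from $t=0$, and whose stalk at $0$ is $\varphi(W\otimes\cO_0)\subset W\otimes\Q(t)$. This construction is functorial and commutes with tensor products. Each $\cE(W)$ is a direct sum of line bundles. Let $F^i\cE(W)$ be the sum of those of degree $\geq i$. This filtration is independent of the splitting, is preserved by all bundle maps, and is compatible with tensor products.

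Taking fibers at $t=1$, we get a functorial filtration on the representations of $G$ which is compatible with tensor products. It is exact, because every short exact sequence of representations splits. In characteristic zero, every such filtration is the filtration by the weights of a cocharacter defined over the ground field (\cite[Chapter IV, \S2]{saavedra}; see also \cite{ziegler}). Let $\mu$ be the inverse of this cocharacter. Then
$$\cE(W)\cong\bigoplus_w\cO(-w),$$
where $w$ runs over the weights of $\mu$ on $W$, with multiplicity.

Now suppose that $W$ satisfies the hypothesis. Then $\varphi$ has a pole of order at most $b$ at infinity and vanishes to order at least $a$ at zero. So there are maps
$$W\otimes\cO(-b\cdot\infty)\xrightarrow{\ \varphi\ }\cE(W)\hookrightarrow W\otimes\cO(-a\cdot0),$$
both of which are isomorphisms at the generic point. Each summand $\cO(-w)$ thus receives a non-zero map from $\cO(-b)$ and has a non-zero map to $\cO(-a)$. Hence $a\leq w\leq b$.
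\end{proof}

\begin{proof}[Proof of Theorem \ref{torus-intro}]
\textit{(2)$\Rightarrow$(1).}
By Lemma \ref{model}, $X$ has an admissible model with $H_j=0$ for $j>r$. By Theorem \ref{koszul}, $X_\Q$ is a retract of the total space of the principal torus fibration
$$\real{R[\theta_1,\ldots,\theta_r]}\to\real{R}.$$
Take $B$ from Lemma \ref{close}\,i), with $N\geq\dim X$. The $\omega_i$ span an $r$-dimensional subspace of $H^2(B;\Q)$. Choose a basis of its intersection with $H^2(B;\Z)$, and let $E\to B$ be the $T^r$-bundle with these Euler classes. They span a direct summand of $H^2(B;\Z)$, so $E$ is simply connected.

The space $E_\Q$ is the pullback of the fibration above along $B_\Q\to\real{R}$. Since $X\to\real{R}$ lifts to $B_\Q$, the inclusion of the retract lifts to $E_\Q$. So $X_\Q$ is a retract of $E_\Q$.

\medskip\noindent\textit{(1)$\Rightarrow$(2).}
As $B$ is formal, $H^*(B)[\theta_1,\ldots,\theta_r]$ is a model of $E$. Give $H^*(B)$ level $0$ and each $\theta_i$ level $1$. All levels then lie in $[0,r]$. Since $H^1(B)=0$, the only elements with $n-j<2$ are the polynomials in the $\theta_i$. No non-constant polynomial is closed, because the Euler classes of the simply connected bundle $E$ are independent. By Lemma \ref{model}, the minimal model $\Lambda U$ of $E$ has a weight decomposition satisfying the bounds in (2). Let $\lambda_t$ be the endomorphism of $\Lambda U$ which is multiplication by $t^w$ in weight $w$.

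Let $\Lambda V$ be the minimal model of $X$. There are morphisms $\alpha:\Lambda V\to\Lambda U$ and $\beta:\Lambda U\to\Lambda V$ with $\beta\alpha$ homotopic to the identity. By minimality $\beta\alpha$ is an automorphism, so we may assume that $\beta\alpha=\id$. Put $\varphi_t=\beta\lambda_t\alpha$.

Let $m=\dim X$ and $M=\Lambda V^{\leq m}$. The automorphisms of the DGA $M$ form a linear algebraic group $G$. The restriction of $\varphi_t$ to $M$ is polynomial in $t$ and is the identity at $t=1$, so it is an element of $G(\Q(t))$. For $2\leq n\leq m$ its matrix entries on $H^n(M)=H^n(X)$ involve only powers $t^w$ with $n\leq w\leq n+\min(r,n-2)$. Lemma \ref{cochar} gives a weight decomposition of $M$ whose weights on these groups satisfy the same bounds.

Finally, let $K$ be a weight-homogeneous complement to the cocycles in $M^m$. The quotient $M/(K\oplus M^{>m})$ inherits the weights. It equals $\Lambda V/(K\oplus(\Lambda V)^{>m})$, which is a model of $X$. This proves (2).

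\medskip\noindent\textit{The last statement.}
Transfer the product of a model as in (2) to its cohomology, using a bihomogeneous contraction. Then $m_p$ preserves weights and has degree $2-p$, so it raises the level by $p-2$. All levels in cohomology lie in $[0,r]$, so $m_p=0$ for $p>r+2$.
\end{proof}

\section{Mapping finite complexes into formal manifolds}

A general finite complex has no weights to which Theorem \ref{koszul} could be applied. We first map it to a space which has them. Lie algebras in this section are graded homologically, in degrees $\geq1$.

\begin{lem}\label{lie}
Let $(L,\partial)$ be a differential graded Lie algebra which is free as a graded Lie algebra. Let $\bar L$ be its quotient by the ideal generated by $\partial L$. Then $H(L)\to\bar L$ is injective.
\end{lem}

\begin{proof}
Let $U$ be the universal enveloping algebra of $L$, and let $H=H(U)$. The map $H(L)\to H$ is injective \cite[Theorem 21.7]{fht}. For a chain complex $K$, let $\mathfrak e(K)$ be the differential graded Lie algebra consisting of all endomorphisms of $K$ of degree $\geq2$ and the closed ones of degree $1$. Choose chain maps $i:H\to U$ and $p:U\to H$ inducing the identity on homology. Then $pi=\id$, and $g\mapsto igp$ is a quasi-isomorphism of differential graded Lie algebras $\mathfrak e(H)\to\mathfrak e(U)$.

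The algebra $L$ is cofibrant in Quillen's model structure \cite{quillen}. So left multiplication $L\to\mathfrak e(U)$ lifts up to homotopy to a morphism $\rho:L\to\mathfrak e(H)$. On homology, $\rho$ sends a class $x\in H(L)$ to left multiplication by $x$ on $H$. Evaluating at $1\in H$ shows that $H(\rho)$ is injective. The differential of $\mathfrak e(H)$ is zero, so $\rho$ factors through $\bar L$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed-intro}]
Call a map \emph{$\pi$-injective} if it is injective on all rational homotopy groups. Put $r=\dim X$. We may assume that $r\geq2$.

\medskip\noindent\textit{1) A coformal target.}
Let $(L,\partial)$ be the minimal free Lie model of $X$ \cite[\S24]{fht}. It has finitely many generators, all of degree $<r$. Its cochain algebra $C^*(L)$ is a Sullivan model of $X$, and $\pi_n(X)\otimes\Q=H_{n-1}(L)$. Let $M=C^*(\bar L)$, where $\bar L$ has zero differential. By Lemma \ref{lie}, the morphism $M\to C^*(L)$ gives a $\pi$-injective map $X\to\real{M}$.

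We have $M=\Lambda V$ with $V^n=(\bar L_{n-1})^\vee$, and the differential is quadratic. Give $V^n$ level $n-2$. A product of two generators of total degree $n+1$ then has level $n-3$. So $d$ lowers the level by one, and $M$ is admissible.

\medskip\noindent\textit{2) Bounding the level.}
The cocycles in $V$ are dual to $\bar L/[\bar L,\bar L]$, so they have level less than $r$. By (\ref{gap}), Lemma \ref{kill} applies to $M$ with $k=r+1$. We obtain an admissible $A\supset M$ with $H_j(A)=0$ for $j>r$. The new generators have level at least $r+2$, and hence degree at least $r+4$. Since $H^n(X)=0$ for $n>r$, the morphism $M\to C^*(L)$ extends to $A$. Thus $X\to\real{M}$ factors through a map $X\to\real{A}$, which is again $\pi$-injective. All generators of $A$ of level $\leq r$ lie in $V$, so they have $n-j=2$.

\medskip\noindent\textit{3) A formal target.}
Theorem \ref{koszul} gives an algebra $R$ generated in degree $2$ and maps
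$$X\longrightarrow\real{A}\longrightarrow\real{R[\theta_1,\ldots,\theta_r]}\longrightarrow\real{R}.$$
The second map has a retraction, and the fiber of the third is a rational torus. So the composite is $\pi$-injective. By Lemma \ref{close}\,ii) it lifts to a map $X\to B_\Q$, where $B$ is a closed formal manifold with the required cohomology. The lift is $\pi$-injective as well.

\medskip\noindent\textit{4) A map to $B$ itself.}
Being formal, $B$ has positive weights. Therefore $B_\Q$ is the mapping telescope of a sequence of rational self-equivalences of a finite complex $K$, and there is a rational equivalence $K\to B$ \cite[Section 5]{manin}. Since $X$ is compact, $X\to B_\Q$ factors up to homotopy through one copy of $K$. The composite $X\to K\to B$ is the required map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibration-intro}]
Let $F$ be the homotopy fiber of $f_\Q:X_\Q\to B_\Q$. It is connected, and $\Omega B_\Q\to F$ is surjective on homotopy groups because $f_*$ is injective. Choose subspaces $W_n\subset\pi_n(\Omega B_\Q)$ which map isomorphically onto $\pi_n(F)$. The space $\Omega B_\Q$ is a product of Eilenberg--MacLane spaces, so these inclusions are realized by a map $\prod_nK(W_n,n)\to\Omega B_\Q$. Its composite with $\Omega B_\Q\to F$ is a weak equivalence. In particular $F$ has a model with zero differential.
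\end{proof}

\begin{rmk}
We do not claim that $B$ is symplectic or K\"ahler; the Lefschetz class in Lemma \ref{close} need not satisfy the Hodge--Riemann relations. It would be interesting to know whether $B$ can be taken to be a smooth projective variety. Also, the fiber in Corollary \ref{fibration-intro} will in general have infinite-dimensional cohomology.
\end{rmk}

\section{Minimal models of towers of two sphere bundles}

The bound in Theorem \ref{torus-intro} comes from the fact that all the Euler classes have level zero. In the following example the second Euler class has components of levels zero and one.

\begin{proof}[Proof of Theorem \ref{tower-intro}]
\textit{1) The manifolds.}
Put $n=l-2$ and $g=20(n+2)$. Let $R$ have a basis consisting of $1$, elements $x,a,c,z$ of degrees $2,3,4,21$, and the following elements:
$$
\begin{array}{c|c|c}
\text{element}&\text{degree}&\text{range}\\ \hline
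u_i&g+20i-2&1\leq i\leq n\\
v_i&g+20i&0\leq i\leq n\\
s_i&g+20i+1&1\leq i\leq n+1\\
t_i&g+20i+2&1\leq i\leq n
\end{array}
$$
Up to order, the only non-zero products of basis elements of positive degree are
$$zv_{i-1}=s_i\quad(1\leq i\leq n+1),\qquad au_i=s_i,\quad cu_i=xv_i=t_i\quad(1\leq i\leq n).$$
All products of three elements of positive degree vanish, so $R$ is associative.

Take $B$ from Lemma \ref{close}\,i) with $N=2g$. Let $E_1$ be the circle bundle over $B$ whose Euler class generates $H^2(B;\Z)\cong\Z$. It is simply connected and has model $H^*(B)[\theta]$ with $d\theta=x$. By \cite{zhou}, or by Theorem \ref{torus-intro}, it has a minimal model with $m_p=0$ for $p\geq4$.

The element $c+\theta a$ is a cocycle of degree $4$ and has square zero, so it defines a map $E_1\to S^4_\Q$. Since $S^4_\Q$ is a telescope of spheres and $E_1$ is compact, a non-zero multiple of this class is pulled back from the generator of $H^4(S^4)$. Let $E_2$ be the corresponding pullback of the Hopf bundle $S^7\to S^4$. It has the model
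$$\mathcal A=H^*(B)[\theta,\phi],\qquad d\theta=x,\quad d\phi=c+\theta a .$$
All degrees considered below are less than $N$, so we may compute in $R[\theta,\phi]$.

\medskip\noindent\textit{2) Some degrees of $\mathcal A$.}
We have $\mathcal A^{21}=\Q z$ and $\mathcal A^{g+1}=\Q\,\theta v_0$, and both elements are closed. Also
\begin{equation}\label{empty}
\mathcal A^k=0\qquad\text{for }26\leq k<g .
\end{equation}
For $1\leq i\leq n$, the space $\mathcal A^{g+20i+1}$ has basis $\theta v_i,\ \phi u_i,\ s_i$, and the space $\mathcal A^{g+20i+2}$ has basis $t_i,\ \theta s_i,\ \theta\phi u_i$. The non-zero differentials of these elements are
\begin{equation}\label{diff}
d(\theta v_i)=t_i,\qquad d(\phi u_i)=t_i+\theta s_i,\qquad d(\theta\phi u_i)=-\theta t_i .
\end{equation}
Hence
\begin{equation}\label{vanish}
H^{g+20i+2}(\mathcal A)=0\qquad\text{for }1\leq i\leq n .
\end{equation}
For $i=n+1$ the first space is spanned by the cocycle $s_{n+1}$, so $\theta s_{n+1}$ is not exact.

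\medskip\noindent\textit{3) The operation $m_l$.}
Extend scalars to $\mathbb R$ if necessary. Let $(H,m)$ be a minimal model with an $A_\infty$-quasi-isomorphism $f:H\to\mathcal A$, and suppose that $m_{n+2}=0$. Choose $\xi,\zeta\in H$ with $f_1(\xi)=\theta v_0$ and $f_1(\zeta)=z$.

For $2\leq p\leq n+1$, the elements $m_p(\zeta,\ldots,\zeta)$ and $f_p(\zeta,\ldots,\zeta)$ have degrees $20p+2$ and $20p+1$. They vanish by (\ref{empty}). The element $m_{i+1}(\xi,\zeta,\ldots,\zeta)$ has degree $g+20i+2$. It vanishes for $1\leq i\leq n$ by (\ref{vanish}), and for $i=n+1$ by assumption. Put
$$h_i=f_{i+1}(\xi,\zeta,\ldots,\zeta)\in\mathcal A^{g+20i+1}.$$
The morphism equation for $f$ on $(\xi,\zeta,\ldots,\zeta)$ now reduces to
$$dh_i=\pm h_{i-1}z\qquad(1\leq i\leq n+1).$$

For $0\leq i\leq n$ let $\alpha_i$ be the coefficient of $\theta v_i$ in $h_i$. Then $\alpha_0=1$ and $h_{i-1}z=\alpha_{i-1}\theta s_i$. For $1\leq i\leq n$, let $\beta_i$ be the coefficient of $\phi u_i$ in $h_i$. By (\ref{diff}),
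$$(\alpha_i+\beta_i)\,t_i+\beta_i\,\theta s_i=\pm\alpha_{i-1}\,\theta s_i .$$
So $\alpha_i=\pm\alpha_{i-1}$, and therefore $\alpha_n=\pm1$. The equation for $i=n+1$ then says that $\theta s_{n+1}$ is exact, which is false. Hence $m_l=m_{n+2}\neq0$.
\end{proof}

The proof assumes neither unitality nor commutativity of the minimal model. Taking $l=k+1$ and $A=H^*(B)[\theta]$ answers Zhou's question in the negative for every $k\geq4$.

\end{document}
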